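# Predicting phase transition pressure in solids: optimal bounds from the Coulomb Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract:** The semi-classical theory of Savić and Kašanin estimates transition pressures from the molar volume and the ionisation potentials, with no control of the error. Here the same kind of input is combined with the full non-relativistic Hamiltonian of electrons and nuclei at zero temperature. This gives explicit bounds on the pressure of any first order transition, in any material and any crystal structure. It also gives a selection rule which limits the total compression produced by all transitions above a given pressure. The conditions are optimal for the five properties of the energy from which they are derived. They exclude the Savić–Kašanin sequence of phases at high pressure. In hydrogen, all transitions above 100 Mbar together raise the density by less than 20%.

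## Introduction

First order transitions under pressure are observed in diamond anvil cells, and they enter models of planetary interiors at pressures which no cell can reach. Locating them from first principles requires the ground state energy of a macroscopic Coulomb system at every volume. In practice one compares the computed enthalpies of a list of candidate structures (for example McMahon et al., 2012). Such calculations can be very accurate, but they give no guarantee about structures absent from the list.

A much simpler route is the theory of Savić and Kašanin (SK), reviewed by Čelebonović (1999, 2004). In a material of molar volume $\bar V$, its $i$th transition starts at the molar volume $3\bar V2^{-i}$ and occurs at the pressure

$$p_{tr}=c_i\,\bar V^{-4/3}\,2^{4i/3}\ \text{Mbar}.\tag{1}$$

For odd $i$ the density jumps by the factor $6/5$ and $c_i=1.040$. For even $i$ the factor is $5/3$ and $c_i=1.708$. The ionisation potentials select the indices which are realised. These rules rest on postulates, and the reported discrepancies reach 30%.

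The aim of this paper is to replace eq. (1) and its selection rule by theorems. Exchange, charge overlap, dispersion forces and nuclear motion are all included, because no approximation is made to the Coulomb Hamiltonian.

The ingredients have a long history. The scaling form of the virial theorem is due to Fock (1930), and Ferrell (1958) used concavity in the coupling constant to test energies of the electron gas. Combining stability of matter with a lower bound on the kinetic energy is the standard proof that matter is extensive (Lieb, 1976). Approximate equations of state have been built on the virial theorem (Libby and Libby, 1972) and on the Fermi gas limit (Salpeter, 1961; Holzapfel, 1996). Rigorous high density expansions are known for electrons in a uniform background (Graf and Solovej, 1994; arXiv:2612.34140), but they are asymptotic.

The work closest in method is that of Komoltsev and Kurkela (2022), who found the region allowed to neutron star matter by stability, causality and a high density limit. The idea of building extremal curves from flat and maximally stiff pieces is taken from that line of work. To my knowledge, Theorems 1–3 below are new.

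The next section contains the premises and the results, the third contains the proofs, and the last is devoted to applications.

## Basic premises and main results

The system is a neutral collection of $N$ electrons and of nuclei in fixed proportions, confined to a cube of volume $NV$ with Dirichlet walls. All particles are quantum mechanical. The Hamiltonian is $\hat T+\hat W$, the kinetic energy plus all Coulomb interactions. Hartree units are used, so the unit of pressure is 294.21 Mbar.

Let $E(V)$ be the ground state energy per electron as $N\to\infty$. The same particles without charges would have the energy

$$K_F(V)=kV^{-2/3}.\tag{2}$$

The electrons contribute $\frac3{10}(3\pi^2)^{2/3}=2.87123$ to $k$, and fermionic nuclei add less than 0.1%.

Two numbers are taken from experiment, together with the fact that the material has a condensed phase at zero pressure. The first is the volume per electron $V_0$ of that phase. The second is its binding energy per electron $\varepsilon>0$. This is the sum of all successive ionisation potentials and the atomisation energy, divided by the number of electrons.

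A function $\kappa V^{-2/3}-uV^{-1/3}$ will be called an *arc*. It describes the energy of one wave function under uniform compression. The premises are the following five statements.

- (I) $E$ is convex.
- (II) $f(s)=s^2E(s^3)$ is concave.
- (III) $E(V)\ge-\varepsilon=E(V_0)$.
- (IV) $f(s)\to k$ as $s\to0$.
- (V) $E\le E_t$, where $E_t$ is the infimum of a known family of arcs containing $K_F$.

Statement (III) defines the input, and the other four are proved in the next section. In (V) one may always take $E_t=K_F$. For an element of nuclear charge $Z$ and nuclear mass $M$, the family can be enlarged so that

$$E_t\le\frac{1.10495}{r_s^2}-\frac{0.45817+0.89593\,Z^{2/3}}{r_s}+\frac{1.6703}{(ZM)^{1/2}r_s^{3/2}},\qquad V=\frac{4\pi}{3}r_s^3,\tag{3}$$

whenever $r_s\ge59/(MZ^{7/3})$.

Any function satisfying (I)–(V), with the data $k,\varepsilon,V_0,E_t$ of the material, is called *admissible*. Its pressure is $P=-E'$ and its enthalpy is $H=E+PV$. A first order transition is an interval $[V_2,V_1]$ on which $P$ is constant, and $R=V_1/V_2$ is its density ratio.

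The transition pressure is written as

$$P=\frac{2\varepsilon}{3V_1}\,t(t-1),\qquad t\ge1,\tag{4}$$

and we put $\theta=\frac83(1-1/R)$ and $\phi=K_F(V_2)/\varepsilon$.

**Theorem 1 (transition pressure).** *An admissible function having the pressure $P>0$ on $[V_2,V_1]$ exists if and only if*

$$t^2-\theta\,t(t-1)\ge\phi,\tag{5a}$$

$$t\le(V_0/V_1)^{1/3},\tag{5b}$$

$$\tfrac13\varepsilon\,t(5t-8)\le\inf_V\,[E_t(V)+PV].\tag{5c}$$

*In particular, every transition of the real material has a pressure given by eq. (4) with*

$$\frac{2\phi}{\theta+\sqrt{\theta^2+4(1-\theta)\phi}}\;\le\;t\;\le\;1+\sqrt{1+E_t(V_1)/\varepsilon}.\tag{6}$$

With $\phi_1=K_F(V_1)/\varepsilon$, these conditions give $\sqrt{\phi_1}\le t\le1+\sqrt{1+\phi_1}$. The relative uncertainty of the pressure therefore vanishes under compression, at least as fast as $V_1^{1/3}$.

The selection rule uses a single point of the compression curve. Given $V$, with its $P$ and $H$, define $V_*$ and $\mathcal R$ by

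$$4PV_*-H=K_F(V_*),\qquad \mathcal R(V)=V/V_*.\tag{7}$$

**Theorem 2 (selection rule).** *The quantity $\mathcal R$ is at least 1 and never increases under compression. The density ratios $R_j$ of all transitions contained in $(0,V]$ satisfy*

$$\prod_jR_j\le\mathcal R(V).\tag{8}$$

*Equality holds for an admissible function with the same $P$ and $H$ at $V$. At zero pressure the bound is $\mathcal R_0=V_0(\varepsilon/k)^{3/2}$.*

**Theorem 3 (end of the sequence).** *(i) Let $1<R\le5/2$. Then $\mathcal R<R$ at every pressure above*

$$P_{\max}(R)=\frac{2\,\varepsilon^{5/2}}{3\,k^{3/2}}\left[\frac{3(8R-5)}{25(R-1)^2}\right]^{5/2}.\tag{9}$$

*If $E_t=K_F$ and $\mathcal R_0\ge R[(8R-5)/3]^{3/2}$, some admissible function has a transition of ratio $R$ at exactly this pressure.*

*(ii) The pressures $P_j$ and ratios $R_j$ of all transitions satisfy*

$$\sum_jP_j^{1/5}\ln R_j\le1.28\,\varepsilon\,V_0^{1/3}k^{-4/5}.\tag{10}$$

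*(iii) Conversely, let $E_t=K_F$ and $\mathcal R_0>1$. Let $P_j$ increase strictly to infinity, let $R_j>1$, and suppose that the series in (10) converges. Then some admissible function has the transitions $(P_j,R_j)$ for all sufficiently large $j$.*

## Derivation of the results

### The premises

*Premise (I).* Lieb and Lebowitz (1972) proved that at temperature $T>0$ the free energy per electron $F_N(T)$ of neutral Coulomb matter converges to a function convex in $V$. Let $E_N$ be the ground state energy per electron. Bounding the partition function term by term gives, for $T<T_0$,

$$(1-T/T_0)E_N+(T/T_0)F_N(T_0)\le F_N(T)\le E_N.$$

Let $N\to\infty$ and then $T\to0$. It follows that $E_N$ converges to the zero temperature limit of the free energy, which is convex.

*Premise (II).* By scaling, $Ns^2E_N(s^3)$ is the lowest eigenvalue of $\hat T+s\hat W$ in a cube of volume $N$. This is an infimum of affine functions of $s$, so it is concave, and so is its limit.

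*Premise (V).* Take a large cube $\Lambda$ and put $\chi^2=1_\Lambda*\zeta$, where $\zeta$ is a fixed smooth, even, compactly supported probability density. Give each fermionic species the one-body density matrix $\gamma=\chi\Pi\chi$, where $\Pi$ projects on its Fermi ball.

Lieb (1981) showed that any $0\le\gamma\le1$ of integer trace belongs to a many-fermion state whose repulsion energy is at most the Hartree–Fock expression. Use these states, and put each bosonic species in the orbital proportional to $\chi$. All mean densities are proportional to $\chi^2$, so the direct Coulomb terms cancel. The remaining terms are not positive. The kinetic energy is $NK_F+O(N^{2/3})$, and hence $E\le K_F$.

To obtain eq. (3), keep the same electron state and let $\Lambda$ consist of cubic cells of a bcc lattice, as in the model of Wigner and Huntington (1935). Put each nucleus in the Dirichlet ground state of a ball of radius $\delta$ about its site, the balls being disjoint.

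The mean charge is a sum of translates of one cell distribution, which can be chosen with zero charge and zero dipole moment. Two cells at distance $d$ then interact as $O(d^{-5})$, so the energy per cell tends to that of the infinite lattice in a uniform background. The contributions per electron are:

- the Fermi energy $1.10495/r_s^2$;
- the exchange energy $-0.45817/r_s$;
- the Madelung energy $-0.89593Z^{2/3}/r_s$ (Coldwell-Horsfall and Maradudin, 1960);
- the nuclear kinetic energy $\pi^2/(2ZM\delta^2)$;
- by Newton's theorem, the displacement energy $\left(\frac13-\frac1{2\pi^2}\right)\delta^2/(2r_s^3)$.

At fixed $\delta/r_s$ the sum is an arc. Minimising over $\delta$ gives eq. (3). The optimal balls are disjoint under the stated condition on $r_s$.

*Premise (IV).* Stability of matter states that $\hat T+\hat W\ge-CN$ (Dyson and Lenard, 1967; Lieb, 1976). By scaling, $\eta\hat T+\hat W\ge-CN/\eta$ for $0<\eta<1$. The inequality of Li and Yau (1983) for sums of Dirichlet eigenvalues gives $\hat T\ge NK_F(V)$. Therefore

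$$(1-\eta)K_F-C/\eta\le E\le K_F.$$

Multiply by $V^{2/3}$, let $V\to0$, and then let $\eta\to0$.

### Three lemmas

Call an arc *allowed* if $\kappa\ge k$ and the arc is nowhere below $-\varepsilon$. The second condition is equivalent to $u\le2\sqrt{\varepsilon\kappa}$. By (III) and (IV), every arc lying above an admissible function is allowed.

Define

$$K=4PV-H,\qquad U=2H-5PV,\tag{11}$$

so that $E=K+U$ and $3PV=2K+U$. By the virial theorem these are the kinetic and Coulomb energies, although the proofs use only eq. (11).

For $w\ge0$, let $t\ge1$ solve $w=\frac23\varepsilon t(t-1)$, and put $h(w)=\frac13\varepsilon t(5t-8)$. The function $h$ is increasing. If $K>0$ and $P\ge0$, substituting $U=3PV-2K$ gives

$$U\ge-2\sqrt{\varepsilon K}\iff K\le\varepsilon t^2\iff H\ge h(PV),\tag{12}$$

where $t$ corresponds to $w=PV$.

**Lemma 1.** *For an admissible function, $P$ exists everywhere, is non-negative and is locally Lipschitz. The arc with $\kappa=V^{2/3}K$ and $u=-V^{1/3}U$ touches $E$ at $V$ and lies above it. Both $\kappa$ and $u$ are non-decreasing in $V$. Moreover*

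$$K\ge K_F(V),\qquad H\ge h(PV),\tag{13}$$

*and almost everywhere the bulk modulus $B=-VP'$ satisfies*

$$0\le B\le B_m=\frac{4PV+\frac23K}{3V}.\tag{14}$$

*Proof.* By (I) the slope of $E$ can only jump upwards, and by (II) it can only jump downwards. So $E$ is continuously differentiable. It is convex and bounded above at infinity, so $P\ge0$.

Differentiation gives $f'=-u$ and $f-sf'=\kappa$. The tangent lines of the concave function $f$ are thus the stated arcs, and $\kappa$ and $u$ are non-decreasing. These arcs are allowed, which together with (12) gives (13).

Now $P$ is non-increasing, while $3V^{5/3}P-V^{2/3}E=\kappa$ is non-decreasing. The difference quotients of $P$ are therefore locally bounded on both sides. Finally $\kappa'=3V^{2/3}(B_m-B)\ge0$, which proves (14). ∎

At $V_0$ one has $K=\varepsilon$ and $U=-2\varepsilon$. The tangent arc there is

$$E_0(V)=\varepsilon(y^2-2y),\qquad y=(V_0/V)^{1/3}.$$

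**Lemma 2.** *Take any family of allowed arcs which contains $E_0$ and the arcs defining $E_t$. The convex hull $\tilde E$ of their infimum is admissible.*

*Proof.* The value $\tilde E(V)$ is the infimum of finite sums $\sum c_jA_j(\lambda_jV)$. Here the $A_j$ belong to the family, $c_j,\lambda_j>0$, and $\sum c_j=\sum c_j\lambda_j=1$.

As a function of $V$, each sum is an arc nowhere below $-\varepsilon$. By Jensen's inequality its coefficient $\sum c_j\kappa_j\lambda_j^{-2/3}$ is at least $k$. Thus $\tilde E$ is an infimum of allowed arcs, which gives (II).

An allowed arc satisfies $\kappa-us\ge k-2s\sqrt{\varepsilon k}$ for $s\le\sqrt{k/\varepsilon}$. Together with $\tilde E\le K_F$ this gives (IV). The other premises hold by construction. ∎

**Lemma 3.** *Let $P\ge0$, $V_2\le V_1$ and $H$ satisfy*

$$h(PV_1)\le H\le4PV_2-K_F(V_2),\qquad H\le\inf_V\,[\min(E_0,E_t)+PV].\tag{15}$$

*Then some admissible function equals $H-PV$ on $[V_2,V_1]$.*

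*Proof.* Define $K_j$ and $U_j$ by eq. (11) at $V_j$, and put

$$A_j(V)=K_j(V_j/V)^{2/3}+U_j(V_j/V)^{1/3},\qquad j=1,2.$$

We have $K_1\ge K_2\ge K_F(V_2)\ge K_F(V_1)$ and $H\ge h(PV_1)\ge h(PV_2)$. By (12), both arcs are allowed.

Put $x=(V/V_j)^{1/3}$. The $x$-derivative of $A_j+PV$, multiplied by $x^3$, is $3PV_jx^5-U_jx-2K_j$. This is convex in $x$, negative at $x=0$, and zero at $x=1$. So $A_j+PV$ has its global minimum at $V_j$, where it equals $H$.

Apply Lemma 2 to $A_1$, $A_2$, $E_0$ and the arcs of $E_t$. The resulting $\tilde E$ satisfies $\tilde E+PV\ge H$, with equality at $V_1$ and $V_2$. By convexity, equality holds between them. ∎

### Proof of Theorem 1

Suppose that the transition exists. The enthalpy is constant on it, and (13) gives

$$h(PV_1)\le H\le4PV_2-K_F(V_2).$$

Since $4PV_2-h(PV_1)=\varepsilon[t^2-\theta t(t-1)]$, this proves (5a). Condition (5c) follows from $H=\min_V(E+PV)$ and (V).

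As $P>0$, we have $V_1<V_0$. Put $y=(V_0/V_1)^{1/3}$. Lemma 1 gives $K\le\varepsilon y^2$ and $E\le\varepsilon(y^2-2y)$ at $V_1$. Adding these gives $3PV_1\le2\varepsilon y(y-1)$, which is (5b).

Conversely, assume (5a)–(5c) and choose $H=h(PV_1)$. All of (15) is immediate except the comparison with $E_0$. For this $H$, the arc $A_1$ equals $\varepsilon(z^2-2z)$ with $z=t(V_1/V)^{1/3}$. Hence $E_0(V)=A_1(cV)$, where $c=t^3V_1/V_0\le1$ by (5b). It follows that

$$E_0(V)+PV\ge A_1(cV)+PcV\ge H,$$

and Lemma 3 applies.

The lower bound in (6) is the smallest positive root of the quadratic in (5a). The upper bound follows by putting $V=V_1$ in (5c). ∎

### Proof of Theorem 2

The function $x\mapsto4Px-H-K_F(x)$ has a positive derivative and tends to $-\infty$ as $x\to0$. By (13) it is non-negative at $x=V$. So $V_*$ is unique and $V_*\le V$. It depends smoothly on $(P,H)$, and is therefore locally Lipschitz in $V$.

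Write $K_*=K_F(V_*)$. Premise (V) gives $H\le K_*+PV_*$, and with eq. (7) this becomes

$$3PV_*\le2K_*.\tag{16}$$

Differentiate eq. (7), using $dP=-B\,d\ln V$ and $dH=V\,dP$. Almost everywhere,

$$\frac{d\ln V_*}{d\ln V}=\frac{B\,(4V_*-V)}{4PV_*+\frac23K_*}.$$

Since $K=K_*+4P(V-V_*)$, expansion gives the identity

$$3V\left(4PV_*+\tfrac23K_*\right)-(4V_*-V)\left(4PV+\tfrac23K\right)=(V-V_*)\left[\tfrac83K_*-4PV_*+\tfrac{20}3P(V-V_*)\right].$$

The right side is non-negative by (16). Hence $d\ln V_*/d\ln V\le B/B_m$, and by (14)

$$\frac{d\ln\mathcal R}{d\ln V}\ge1-\frac{B}{B_m}\ge0.$$

This proves monotonicity. Integrating and using $\mathcal R\ge1$ gives

$$\int_0^V\left(1-\frac B{B_m}\right)\frac{dV'}{V'}\le\ln\mathcal R(V).\tag{17}$$

On a transition $B=0$, so that interval contributes $\ln R_j$. This proves (8). Inequality (17) is stronger, since it also counts continuous softening.

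For equality, apply Lemma 3 with the given $P$ and $H$, and with $V_1=V$, $V_2=V_*$. At $V_0$, eq. (7) reads $K_F(V_*)=\varepsilon$, which gives $\mathcal R_0$. ∎

### Proof of Theorem 3

(i) Suppose that $\mathcal R(V)\ge R$ at a pressure $P>0$, and put $V_1=V$, $V_2=V/R$. Then $V_2\ge V_*$, so $H\le4PV_2-K_F(V_2)$. As in the proof of Theorem 1, conditions (5a) and (5c) follow.

These conditions give

$$h(PV_1)\le K_F(V_2)+PV_2\le5PV_2-h(PV_1).$$

Hence $2h(PV_1)\le5PV_2$, which rearranges to

$$t\le t_R=\frac{8R-5}{5(R-1)}.$$

Eliminating $V_2$ from (5a) by eq. (4) gives

$$kP^{2/3}\le\varepsilon\left(\frac{2\varepsilon}{3R}\right)^{2/3}G(t),\qquad G(t)=t^{5/3}(t-1)^{2/3}\,[t-\theta(t-1)].$$

On $(1,t_R]$ the function $G$ is positive and log-concave. At the end point,

$$(t_R-1)\frac{G'(t_R)}{G(t_R)}=\frac{10(5-2R)(2R-1)}{3(8R-5)}\ge0.$$

So $G(t)\le G(t_R)$. The last factor of $G(t_R)$ equals $(t_R-1)/R$, and substitution gives $P\le P_{\max}(R)$.

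At $t=t_R$ and $P=P_{\max}$ one has $3PV_2=2K_F(V_2)$. For $E_t=K_F$, both (5a) and (5c) are then equalities, and (5b) is the stated condition on $\mathcal R_0$. Theorem 1 supplies the transition.

(ii) The function $u=-f'$ is non-decreasing. It is non-negative because $f\le k=f(0+)$, and it equals $2\varepsilon V_0^{1/3}$ at $V_0$. On a transition, eq. (11) gives

$$\frac{du}{d\ln V}=4PV^{4/3}+\tfrac23\kappa V^{-1/3}.\tag{18}$$

Split the second term into four equal parts and use $\kappa\ge k$. The inequality of arithmetic and geometric means shows that the right side is at least $5(4P)^{1/5}(k/6)^{4/5}$. Summing over the transitions gives (10), with the constant $\frac25\,324^{1/5}<1.28$.

(iii) Put $u_0=\sqrt{\varepsilon k}$. For $J\ge j_0$, build a function $E^J$ starting from small volumes:

1. Follow the arc $(k,u_0)$ until its pressure falls to $P_J$.
2. Follow the tangent line until the volume has grown by the factor $R_J$.
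3. Follow the arc tangent at that point until the pressure is $P_{J-1}$, and repeat down to the index $j_0$.
4. Follow the last arc to its minimum, and stay constant afterwards.

The pressure is continuous and non-increasing. The parameters $\kappa$ and $u$ are constant on the arcs. On the straight pieces they grow according to eq. (18) and $d\kappa=V^{1/3}du$. Thus $E^J$ satisfies (I) and (II).

Everywhere $3PV^{5/3}=2\kappa-uV^{1/3}$. Suppose that $\kappa\le2k$, $u\le2u_0$ and $P\ge P_{j_0}$. For large $j_0$ this relation gives $V\le1$ and $k\le3PV^{5/3}\le4k$. By eq. (18), the $j$th transition then raises $u$ and $\kappa$ by at most $CP_j^{1/5}\ln R_j$, with $C$ depending only on $k$. For large $j_0$ these increments sum to less than $\min(k,u_0)$. The supposed bounds therefore persist through all the transitions.

It follows that the tangent arcs of $E^J$ are allowed and that $-\varepsilon\le E^J\le K_F$. The end points of the $j$th transition stay in a compact subset of $(0,\infty)$ independent of $J$. A diagonal subsequence converges to a convex function, which is an infimum of allowed arcs and has all the required transitions.

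Add $E_0$ and $K_F$ to these arcs and apply Lemma 2. Since $\mathcal R_0>1$ means $\varepsilon V_0^{2/3}>k$, the enthalpy of $E_0$ exceeds that of $K_F$ at all large pressures. The transitions therefore survive when $j_0$ is large. ∎

## Applications in laboratory experiments and planetary interiors

The first consequence concerns the SK sequence. Two successive SK jumps have the product 2, so by Theorem 2 at most $\log_2\mathcal R_0$ such pairs can occur at positive pressure. The value of $\mathcal R_0$ is about 12 for hydrogen, 56 for helium and 140 for aluminium. By eq. (9), no material can have a jump of $5/3$ above $307\,\varepsilon^{5/2}$ Mbar, or a jump of $6/5$ above $2.86\times10^4\,\varepsilon^{5/2}$ Mbar.

The exponent in eq. (1) also fails at high pressure. Condition (5a) with $R=1$ gives, at every volume,

$$V^{4/3}P\ge\tfrac23\left(kV^{-1/3}-\sqrt{\varepsilon k}\right).\tag{19}$$

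The right side grows without bound under compression. In the SK theory the left side is the same for all odd $i$, and likewise for all even $i$.

The bounds are strongest for hydrogen. The ionisation, dissociation and sublimation energies give $\varepsilon=0.5822$, and $\bar V=11.5\ \mathrm{cm^3}$ per mole of atoms. The numbers below are direct substitutions into the formulas, with the electronic value of $k$, which only weakens (5a).

For $i=6$ and $i=7$, eq. (1) predicts 17 and 26 Mbar. At the volumes of the corresponding dense phases, (19) requires at least 20 and 46 Mbar. Hence no SK transition with $i\ge6$ can occur in hydrogen.

Inequality (6), with eq. (3) and the weakest case $R=1$, gives the following intervals for any transition starting at the stated density.

| $r_s$ | density (g/cm³) | pressure (Mbar) | relative half-width |
|---|---|---|---|
| 1 | 2.70 | 14 – 40 | 48% |
| 0.75 | 6.39 | 99 – 165 | 25% |
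| 0.5 | 21.6 | 1050 – 1350 | 13% |
| 0.25 | 173 | 43300 – 47800 | 5% |

The total compression is bounded in a similar way. As shown in the proof of Theorem 3, $\mathcal R\ge R$ implies (5a) and (5c). At fixed $P$, one trial volume in (5c) gives an upper bound on $t$. The next table evaluates (5a) at that bound.

| $P$ (Mbar) | $R$ | trial $r_s$ | bound on $t$ | left side of (5a) | right side of (5a) |
|---|---|---|---|---|---|
| 10 | 5/3 | 1.12 | 1.537 | 1.482 | 1.553 |
| 100 | 6/5 | 0.78 | 2.016 | 3.154 | 3.160 |

Condition (5a) fails in both rows. Lowering $t$ decreases its left side and increases its right side, so it fails for every permitted $t$. By Theorem 2, all transitions of cold hydrogen above 10 Mbar together multiply the density by less than $5/3$. Above 100 Mbar the factor is less than $6/5$. This holds whatever the phases are, whether molecular, metallic or liquid.

Measured data can also be inserted directly into eq. (7). Near 1 Mbar, the compression curve of hydrogen (Loubeyre et al., 1996) corresponds roughly to $V=19$ and $H=-0.485$. These values give $V_*\approx10$. All later transitions, including any at metallisation, are then limited to a total factor of about 1.9. This figure is an estimate, because the data are approximate and refer to room temperature.

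Two factors set the width of the bounds. One is the quality of $E_t$, and any better variational energy can be used in (5c) without changing the proofs. The other is that $\varepsilon$ includes the core electrons, which hardly respond at laboratory pressures. For heavy elements in a diamond anvil cell, the intervals are consequently too wide to compete with numerical calculations or with the empirical agreement reported for SK.

A few comments on scope are needed in closing. The theorems restrict transitions, but they do not prove that a particular one occurs. They concern zero temperature, fixed nuclei species and non-relativistic particles. Optimality refers to premises (I)–(V), and it is not claimed that a real substance attains the extremal functions. Within these limits, conditions (5a)–(5c) give everything that the premises imply about the pressure and volumes of a transition. Any narrower prediction must use further information about the material.
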